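\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{\mathbb F}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\LL{\mathbb L}\def\Gr{\mathbf G}\def\E{\mathsf E}\def\M{\mathsf M}
\def\Sid{\mathsf{Sid}}\def\En{\mathrm H}\def\In{\mathrm I}\def\KK{\mathsf K}
\def\eps{\varepsilon}\def\la{\lambda}\def\le{\leqslant}\def\ge{\geqslant}
\def\bb{\mathbf b}\def\yy{\mathbf y}\def\zz{\mathbf z}

\title{On the exponent in the sum--product problem for Sidon--type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}Annotation.\end{center}
{\it\small
Let $\M_K(A)$ be the largest size of a subset of $A$ in which all non--trivial
differences, or all non--trivial ratios, occur at most $K$ times. We prove that
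$\M_3(A)\ge |A|^{36/71-o(1)}$ and $\M_5(A)\ge |A|^{16/31-o(1)}$ in any field
(with $|A|\le p^{2/3}$ in characteristic $p$). For $A\subseteq\F_p$ with
$|A|\ge p^{35/37}$ we obtain the optimal bound $(p|A|)^{1/4}$, up to a factor
$|A|^{1/K}$. Assuming the Bombieri--Lang conjecture, we show that the optimal
exponent for sets of integers tends to $3/5$ as $K\to\infty$.}

\section{Introduction}

Call a subset of an abelian group {\it $K$--Sidon} if no non--zero element is a
difference of its members in more than $K$ ways. The case $K=1$ gives the usual
Sidon sets. Let $\Sid_K(A)$ be the largest size of a $K$--Sidon subset of $A$.
For a finite subset $A$ of a field put
$$\M_K(A)=\max\{\Sid^+_K(A),\ \Sid^\times_K(A\setminus\{0\})\}\,.$$
By Koml\'os, Sulyok and Szemer\'edi \cite{KSS}, $\M_1(A)\gg|A|^{1/2}$ for
$A\subset\R$. Klurman and Pohoata asked how far this exponent can be raised.
Shkredov \cite[Theorem 1]{Sh} proved that
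\begin{equation}\label{f:Sh}
 \M_K(A)\gg |A|^{1/2+c}
\end{equation}
for some unspecified absolute constants $K$ and $c>0$, if $A\subset\R$, or if
$A\subset\F_p$ and $|A|<\sqrt p$. He also gave sets with
$\M_K(A)\ll K^{1/2}|A|^{2/3}$. For $K=1$ such sets were found by Roche-Newton and
Warren \cite{RNW} and by Green and Peluse as well. Jing and Mudgal \cite{JM}
obtained the analogue of \eqref{f:Sh} for sets of integers with at most $31$
representations of each sum or product.

Our first result gives \eqref{f:Sh} with $K=3$ and an explicit exponent, in every
field. We put $p=\infty$ in characteristic zero, and $\gtrsim$ hides powers of
$\log|A|$.

\begin{theorem}\label{t:1}
Let $A$ be a finite subset of a field of characteristic $p$. If $|A|\le p^{2/3}$,
then
\begin{equation}\label{f:1}
 \M_3(A)\gtrsim |A|^{36/71}\qquad\mbox{and}\qquad \M_5(A)\gtrsim |A|^{16/31}\,.
\end{equation}
If $K\ge3$, $0<\eps\le1/2$ and $|A|\le p^{K/(K+1)-\eps}$, then
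$\M_K(A)\gg_{K,\eps}|A|^{1/2+\eps/200}$.
\end{theorem}

So the condition $|A|<\sqrt p$ can be relaxed to $|A|\le p^{1-\eps}$, with $K$ and
$c$ depending on $\eps$. The next theorem shows that this is the whole range, and
it finds the exact exponent for large sets as $K\to\infty$.

\begin{theorem}\label{t:2}
Let $K\ge2$. If $A\subseteq\F_p$ and $|A|\ge p^{35/37}$, then
$$\M_K(A)\gg_K (p|A|)^{1/4}|A|^{-1/K}\,.$$
Conversely, for any $1\le N\le p$ there is $A\subseteq\F_p$ with $|A|=N$ and
$\M_K(A)\ll K^{1/2}(pN)^{1/4}$.
\end{theorem}

For the integers we determine the limiting exponent conditionally. The
{\it Bombieri--Lang conjecture} says that the rational points of a
positive--dimensional variety of general type over a number field are not Zariski
dense.

\begin{theorem}\label{t:3}
$1)$ There are arbitrarily large $A\subset\Z$ such that
$\M_K(A)\ll K^{1/2}|A|^{3/5}\log^{6/5}|A|$ for all $K\ge1$.\\
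$2)$ Assume the Bombieri--Lang conjecture. Then for any $K\ge2$ and any finite
$A\subset\Q^*$
$$\max\{\Sid^+_K(A),\ \Sid_1^\times(A)\}\gg_K |A|^{3/5-1/K}\,.$$
\end{theorem}

The conjecture is used only for part $2)$. We do not settle the original question,
where $K=1$ on both sides, and we do not claim that the exponents in \eqref{f:1}
are sharp. Nor do we claim that $3/5$ is the truth over $\R$, where the
Erd\H{o}s--Szemer\'edi conjecture itself fails \cite{BSSZ}.

The combinatorial part of Theorem \ref{t:3} is an unconditional statement about
the energy $\E(A)$. For a finitely supported probability measure $\mu$ on an
abelian group $\Gr$ put
$$\varphi_\mu(x)=\sum_y\sqrt{\mu(y)\mu(y+x)}\,.$$

\begin{theorem}\label{t:4}
For any $\eps\in(0,1)$ and any integer $R\ge1$ there is $C$ with the following
property. For every finite $A\subseteq\Gr$, $|A|\ge2$, there is a probability
measure $\mu$, supported on at most $|A|^C$ points, with
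$$\sum_{a,a'\in A}\varphi_\mu(a-a')^R\ge \E(A)\,|A|^{-1-\eps}\,.$$
\end{theorem}

Thus about $\E(A)/|A|$ pairs from $A$ differ by almost periods of one measure of
polynomial size. Theorems \ref{t:1} and \ref{t:2} are proved in section
\ref{s:main}, Theorem \ref{t:4} in section \ref{s:per}, and Theorem \ref{t:3} in
section \ref{s:Q}.

\section{Definitions}

We write $r_{A-A}(x)$ for the number of pairs $(a,b)\in A^2$ with $a-b=x$, and
$\E(A)=\sum_x r_{A-A}^2(x)$. The multiplicative version is $\E^\times(A)$. Put
$[n]=\{1,\dots,n\}$. Throughout, $N=|A|$ is large in terms of the fixed parameters
$K,\eps,\dots$ (this is not needed in section \ref{s:per}). Implied constants may
depend on these parameters, except in the two constructions. We write
$a\lesssim b$ for $a\ll b\log^{O(1)}N$.

The function $\varphi_\mu$ is even and positive definite,
$0\le\varphi_\mu\le\varphi_\mu(0)=1$, and its support has at most
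$|\mathrm{supp}\,\mu|^2$ points. The letters $\En$ and $\In$ denote Shannon entropy
and mutual information.

We use the Szemer\'edi--Trotter theorem over arbitrary fields, due to Lewko
\cite[Theorem 1]{L} (see also Miao and Xie \cite{MX}): $m$ points and $n$ lines in
$\F^2$ have at most
\begin{equation}\label{f:ST}
 3(mn)^{2/3}+m+n+2mn/p
\end{equation}
incidences.

\section{Proof of the main result}\label{s:main}

In the first two lemmas $\Gr$ is either $\F^*$ or the additive group of a field
with $p>K+1$. So $\Gr$ has $O_K(1)$ elements of order at most $K+1$. We begin with
a version of the deletion argument from \cite{AE}, \cite{Sh}.

\begin{lemma}\label{l:del}
Let $A\subseteq\Gr$, $r=r_{A-A}$ and $0<\rho\le1$. Then
$$\Sid_K(A)\ge\rho|A|-O_K\Big(\rho^2|A|+\rho^{K+2}|A|^2+
 \rho^2\sum_{x\ne0}r(x)\min\{1,\rho^2r(x)\}^K\Big)\,.$$
\end{lemma}
\begin{proof}
Keep each element of $A$ independently with probability $\rho$, and let $x\ne0$.
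If $x$ has order at most $K+1$, or if $\rho^2r(x)\ge1$, delete a point from each
surviving pair with difference $x$. This costs at most $\rho^2r(x)$ on average.
Otherwise delete a point from each family of $K+1$ such pairs. A family forms $j$
disjoint paths, $1\le j\le K+1$, and has $K+1+j$ points. There are $O_K(r(x)^j)$
families with $j$ paths. Hence the average cost is
$O_K(\rho^{K+2}r(x)+(\rho^2r(x))^{K+1})$. Now sum over $x$.
\end{proof}

\begin{lemma}\label{l:greedy}
Let $K\ge2$, $A\subseteq\Gr$ and $\Sid_K(A)\le s\le N^{3/5}$. Then there are
$\la\ge1$, $P\subseteq\Gr$ and $B\subseteq A$ such that $|B|\gtrsim N$,
$|P|\le s\la^{K+1}$ and $|A\cap(b+P)|\gtrsim\la^KN/s$ for all $b\in B$.
\end{lemma}
\begin{proof}
Put $\rho=8s/N$. Let $\la$ run over the powers of two in $[1,2\rho^{-2}]$, and put
$\tau_\la=\rho^{-2}/\la$ and $D_\la=\la^K/(\rho\log^2N)\ge1$.

We build $P_\la$ greedily from the empty set. Call $a\in A$ saturated if
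$|A\cap(a+P_\la)|\ge D_\la$. While there is $x\notin P_\la$ with $a+x\in A$ for at
least $\tau_\la$ unsaturated $a$, add $x$ to $P_\la$. Each $a$ is counted at most
$2D_\la$ times, so $|P_\la|\le2ND_\la/\tau_\la\le s\la^{K+1}$. Let $B_\la$ be the
final set of saturated points. It is enough to show that
$A'=A\setminus\bigcup_\la B_\la$ has fewer than $N/2$ elements.

Suppose not, and put $r=r_{A'-A'}$. Any $x$ with $r(x)\ge\tau_\la$ belongs to
$P_\la$, so the sum of $r(x)$ over such $x$ is at most $ND_\la$. If $\la$ is
minimal with $r(x)\ge\tau_\la$, then $\min\{1,\rho^2r(x)\}\le2/\la$. Therefore
$$\rho^2\sum_x r(x)\min\{1,\rho^2r(x)\}^K\le\rho^2\sum_\la(2/\la)^KND_\la
 \ll\rho N/\log N\,.$$
The other error terms in Lemma \ref{l:del} are $o(\rho N)$ too. Hence
$\Sid_K(A')\ge(1/2-o(1))\rho N>s$, a contradiction.
\end{proof}

For $P\subseteq\F$ and $Q\subseteq\F^*$ define
\begin{align*}
 \sigma_1&=|\{(b,x,q)\in\F\times P\times Q:\ b+x\in A,\ qb\in A\}|\,,\\
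 \sigma_2&=|\{(b,x,x',q)\in\F\times P^2\times Q:\ b+x\in A,\ qb+x'\in A\}|\,.
\end{align*}

\begin{corollary}\label{c:PQ}
Let $K\ge2$, $A\subseteq\F$, $N\le p$ and $\M_K(A)\le s\le N^{0.55}$. Then there
are $\la_1,\la_2\ge1$ with $u:=\la_1\la_2\lesssim s^{2/K}$, and sets $P,Q$ with
$|P|\le s\la_1^{K+1}$, $|Q|\le s\la_2^{K+1}$, such that
$$\sigma_1\gtrsim N^3s^{-2}u^K\,,\qquad
 \sigma_2\gtrsim N^4s^{-3}\la_1^{2K}\la_2^K\,.$$
\end{corollary}
\begin{proof}
Apply Lemma \ref{l:greedy} additively to $A$, which gives $\la_1,P,B$. Then apply
it multiplicatively to $B\setminus\{0\}$, which gives $\la_2,Q,B'$. Count only the
tuples with $b\in B'$ and $qb\in B$. Finally $\la_i^K\lesssim s$, because the
intersections in the lemma have at most $N$ elements.
\end{proof}

For a line $\ell$ put $i_A(\ell)=|\ell\cap(A\times A)|$. Let $w(\ell)=i_P(\ell)$ if
the slope of $\ell$ belongs to $Q$, and $w(\ell)=0$ otherwise. Over $\R$ the second
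part of the next lemma is due to Murphy, Roche-Newton and Shkredov \cite{MRS}.

\begin{lemma}\label{l:lines}
For any finite $A\subseteq\F$ and $m\ge4(1+|A|^2/p)$ one has
\begin{equation}\label{f:rich}
 \sum_{i_A(\ell)\ge m}i_A(\ell)\ll|A|^4/m^2\,,\qquad
 \sum_{i_A(\ell)\ge m}i_A(\ell)^2\ll|A|^4/m\,.
\end{equation}
If $|P|\le X$, $|Q|\le Y\le X^2$ and $XY^{1/2}\le p$, then
$\sum_\ell w(\ell)^2\ll X^3Y^{1/2}$.
\end{lemma}
\begin{proof}
We may assume $m\le|A|$. By \eqref{f:ST}, the number of lines with
$i_A(\ell)\ge m$ is $\ll|A|^4/m^3+|A|^2/m\ll|A|^4/m^3$. Dyadic summation gives
\eqref{f:rich}. For the second part take $m=8XY^{-1/2}\ge4(1+|P|^2/p)$. Since
$\sum w\le X^2Y$, bound \eqref{f:rich} for $P$ gives
$\sum w^2\ll mX^2Y+X^4/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Put $s=\max\{\M_K(A),N^{1/2}\}$, $\kappa=s^2/N$, $\Theta=\min\{N,p/N\}$ and
$u_0=\kappa^{5/(K-2)}$. It suffices to consider three cases:
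\begin{itemize}
\item[(i)] $K=3$, $p\ge N^{3/2}$ and $\kappa\le N^{1/71}$;
\item[(ii)] $K=5$, $p\ge N^{3/2}$ and $\kappa\le N^{1/31}$;
\item[(iii)] $K\ge3$, $\Theta\ge N^{1/K+\eps}$ and $\kappa\le N^{\eps/100}$.
\end{itemize}
In each case the inequalities
\begin{equation}\label{f:side}
 \kappa^2s^{2/K}\le\Theta\,,\qquad \kappa^3u_0^2\le\Theta\,,\qquad
 u_0^{K+1}\le\min\{s,ps^{-3/2}\}
\end{equation}
hold with a fixed power of $N$ to spare. Indeed, in (i) and (ii) the left sides are
at most $N^{26/71}$ and the right sides are at least $N^{1/2}$. In (iii) the left
sides are at most $\kappa^3N^{1/K}$, $\kappa^{13}$ and $\kappa^{20}$, and the last
right side is at least $N^{1/5}$.

Apply Corollary \ref{c:PQ} and put $X=s\la_1^{K+1}$, $Y=s\la_2^{K+1}$. The number
$\sigma_1$ is the sum of $i_A(\ell)$ over the distinct lines $y=q(z-x)$, where
$x\in P$ and $q\in Q$. At least half of it comes from lines with
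$$i_A(\ell)\ge m:=\sigma_1/(2XY)\gtrsim N/(\kappa^2u)\,.$$
By \eqref{f:side}, $m\ge8N/\Theta\ge4(1+N^2/p)$. So \eqref{f:rich} gives
$N\kappa u^{K+1}=XY\ll N^4/m^3\lesssim N\kappa^6u^3$. Thus $u\lesssim u_0$.

Next, $\sigma_2=\sum_\ell w(\ell)i_A(\ell)$. At least half of this sum comes from
lines with
$$i_A(\ell)\ge m':=\sigma_2/(2X^2Y)\gtrsim N/(\kappa^3\la_1^2\la_2)\,.$$
By $u\lesssim u_0$ and \eqref{f:side}, both parts of Lemma \ref{l:lines} apply.
The Cauchy--Schwarz inequality gives $\sigma_2^2\ll X^3Y^{1/2}N^4/m'$, that is,
$$(N\kappa)^{5/4}\la_1^{K+1}\la_2^{3(K+1)/2}=XY^{3/2}\ll N^4/m'^3
 \lesssim N\kappa^9\la_1^6\la_2^3\,.$$
Hence $N\lesssim\kappa^{31}\la_1^{20-4K}$. In case (ii) this says that
$\kappa\gtrsim N^{1/31}$. In the other cases $\la_1\lesssim\kappa^5$ gives
$\kappa\gtrsim N^{1/71}$, which excludes (iii). It remains to recall that
$s=\sqrt{N\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
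Suppose that $\M_K(A)\le s:=(pN)^{1/4}N^{-1/K}$, and note that $s\le N^{18/35}$.
Apply Corollary \ref{c:PQ}. Split $P$ and $Q$ into $O(\la_1^{K+1})$ and
$O(\la_2^{K+1})$ parts of size at most $s$, and keep the best pair of parts. Now
$|P|,|Q|\le s$ and
$$\sigma_1\gtrsim N^3s^{-2}u^{-1}\ge N^{3-2/K}s^{-2}\,,\qquad\mbox{while}\qquad
 N^2|P||Q|/p\le N^{3-4/K}s^{-2}\,.$$
With $f=1_A-N/p$ it follows that
$\sigma_1/2\le\sum_{y\in A}\sum_{x,q}f(y/q+x)$. Apply the Cauchy--Schwarz
inequality, extend $y$ to $\F_p$, and substitute $z=y/q+x$:
$$\sigma_1^2\ll N\sum_{q'\in Q}\ \sum_{x,x'\in P,\,q\in Q}\ \sum_{z\in\F_p}
 f(z)f\Big(\frac q{q'}(z-x)+x'\Big)\,.$$
For fixed $q'$ the inner sums equal $\sum_\ell w(\ell)(i_A(\ell)-N^2/p)$, where $w$
is defined with $Q/q'$ in place of $Q$. Counting pairs of points gives the standard
identity $\sum_\ell(i_A(\ell)-N^2/p)^2=pN^2-N^4/p$, where $\ell$ runs over all
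$p^2+p$ lines. Lemma \ref{l:lines} with $X=Y=s$ now yields
$\sigma_1^2\ll N^2p^{1/2}s^{11/4}$. Therefore
$$N^{4-4/K}\lesssim p^{1/2}s^{27/4}=p^{35/16}N^{27/16-27/(4K)}\le N^{4-27/(4K)}\,,$$
which is false for large $N$.

For the converse we use Garaev's example \cite{G}. Let
$L=\lceil\sqrt{pN}\rceil$. If $L=p$, take any $A$ of size $N$. Otherwise let $g$ be
a primitive root. By averaging, some interval of length $L$ contains at least
$L^2/p\ge N$ of the elements $g,\dots,g^L$. Let $A$ consist of $N$ of them. In both
cases $A$ has at most $2L$ differences and at most $2L$ ratios. So any additive or
multiplicative $K$--Sidon subset $S$ satisfies $|S|(|S|-1)\le2KL$.
\end{proof}

\section{On almost periods of sets with large energy}\label{s:per}

In this section logarithms and entropies are to base $N=|A|$, and
$\Lambda=\log\E(A)-1\in[1,2]$. We first find almost independent elements of $A$
whose sum has many representations.

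\begin{lemma}\label{l:row}
For any $\delta\in(0,1)$ there are $j=O_\delta(1)$ and identically distributed
random variables $b_1,\dots,b_j\in A$ such that, with $\bb=(b_1,\dots,b_j)$ and
$u=\sum b_i$,
$$j\En(b_1)-\En(\bb)\le\delta^2j\,,\qquad
 \En(b_1)+\En(\bb\,|\,u)/j\ge\Lambda-\delta\,.$$
\end{lemma}
\begin{proof}
Let $N^{t_k}$ be the number of solutions in $A$ of
$a_1+\dots+a_k=a'_1+\dots+a'_k$. This is the $k$th moment of $|\widehat{1_A}|^2$,
so $t_k$ is convex, with $t_0=0$, $t_1=1$ and $t_2=1+\Lambda$. Hence $t_k/k$ is
non--decreasing and $\Lambda-1/k\le t_k/k\le2$. Put
$m=\lceil25\delta^{-4}\rceil$. By the pigeonhole principle some $k=2^lm^m$ with
$l\le4m^m$ satisfies $t_{2k}-2t_k\le k/m^m$.

Take a uniformly random solution for this $k$. The $a_i$ are exchangeable, so
$h_i=\En(a_i\,|\,a_1,\dots,a_{i-1})\in[0,1]$ is non--increasing. Choose $n=k/m^l$,
$0\le l<m$, with $h_{n/m}-h_n\le1/m$. Let $U=(a_1,\dots,a_n)$ and
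$v=a_1+\dots+a_n$, and let $V$ consist of the other $2k-n$ variables.

Each of $U,V$ determines $v$, and they are independent given $v$. So
$t_k=\En(U)+\En(V)-\En(v)$. Two copies of $V$, independent given $v$, rearrange
into a solution with $2k-n$ terms on each side. So
$2\En(V)-\En(v)\le t_{2k-n}\le(1-\frac n{2k})t_{2k}$. Combining these,
$$\En(U)+\En(U\,|\,v)=2\En(U)-\En(v)\ge\frac{n\,t_{2k}}{2k}-\frac k{m^m}
 \ge n(\Lambda-2/m)\,.$$

Write $U=(e,\bb)$, where $e$ has $n/m$ entries and $\bb$ has $j=n-n/m$ entries.
Condition on a value of $e$, and put $\alpha=\En(b_1)+\En(\bb\,|\,u)/j\le2$ and
$\beta=\En(b_1)-\En(\bb)/j\ge0$. Since $\En(e)\le n/m$, the mean of $\alpha$ is at
least $\Lambda-4/m$. The mean of $\beta$ is at most $h_{n/m}-h_n\le1/m$. So some
value of $e$ gives $\alpha-\sqrt m\,\beta\ge\Lambda-5/\sqrt m>0$. For this value
$\alpha\ge\Lambda-\delta$ and $\beta\le2/\sqrt m\le\delta^2$.
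\end{proof}

Next we add to each $b_i$ a noise which hides it as well as possible. The
comparison of a tuple with its sum below is modelled on the fibring identity of
Gowers, Green, Manners and Tao \cite{GGMT}.

\begin{proof}[Proof of Theorem \ref{t:4}]
Apply Lemma \ref{l:row} with $\delta=\eps/(7R)$, and let $b$ have the law of $b_1$.
Let $F(C)$ be the supremum of
\begin{equation}\label{f:F}
 \En(b\,|\,b+z)-\delta^{-1}\In(b;z)
\end{equation}
over all random $z\in\Gr$, coupled with $b$ in any way, which take at most $N^C$
values. Then $F$ is non--decreasing and $0\le F\le1$. So
$F(2jC)\le F(C)+\delta$ for some $C=(2j)^l$ with $l\le1/\delta$. For this $C$ fix
$z$ such that \eqref{f:F} is at least $\max\{0,F(C)-\delta\}$, and let $\mu$ be the
law of $z$. Then
\begin{equation}\label{f:z}
 \iota:=\In(b;z)\le\delta\,,\qquad
 F(2jC)\le\En(b\,|\,b+z)-\iota/\delta+2\delta\,.
\end{equation}

Given $\bb$, choose $z_1,\dots,z_j$ independently, $z_i$ having the law of $z$
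conditioned on $b=b_i$. Put $y_i=b_i+z_i$ and $S=\sum y_i$. By this conditional
independence, $\In(\bb;\zz)\le j\iota$ and $\In(\bb;\yy)\le j\In(b;b+z)$. Hence
\begin{equation}\label{f:low}
 \En(\bb\,|\,\yy)\ge j\En(b\,|\,b+z)-\delta^2j\,.
\end{equation}
The variable $w_i=\sum_{l>i}b_l+\sum_lz_l$ takes at most $N^{2jC}$ values, and
$$\sum_i\In(b_i;w_i)\le\sum_i\In(b_i;b_{i+1},\dots,b_j,\zz)
 =j\En(b)-\En(\bb\,|\,\zz)\le\delta^2j+j\iota\,.$$
Since $S-\sum_{l<i}b_l=b_i+w_i$, the chain rule and \eqref{f:z} give
$$\En(\bb\,|\,S)\le\sum_i\En(b_i\,|\,b_i+w_i)\le jF(2jC)+\delta j+j\iota/\delta
 \le j\En(b\,|\,b+z)+3\delta j\,.$$
Together with \eqref{f:low} this shows that $\In(\bb;\yy\,|\,S)\le4\delta j$. As
$u$ is a function of $\bb$ and $S=u+\sum z_i$, we obtain
\begin{equation}\label{f:fib}
 \In(\bb;\yy\,|\,u)=\In(\bb;S\,|\,u)+\In(\bb;\yy\,|\,u,S)
 \le\In(\bb;\zz)+\In(\bb;\yy\,|\,S)\le5\delta j\,.
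\end{equation}

Take copies $\yy^1,\dots,\yy^R$ of $\yy$, independent given $\bb$. Similarly, let
$Y=(b+z^1,\dots,b+z^R)$, where the $z^r$ are copies of $z$, independent given $b$.
By \eqref{f:fib},
$$j\En(b\,|\,Y)\ge\En(\bb\,|\,u,\yy^1,\dots,\yy^R)\ge\En(\bb\,|\,u)-5R\delta j\,.$$
Thus $\En(b)+\En(b\,|\,Y)\ge\Lambda-6R\delta$. Finally,
$$\sum_{a,a'\in A}\varphi_\mu(a-a')^R=\sum_{a,a'\in A}\ \sum_{y\in\Gr^R}\
 \prod_{r=1}^R\sqrt{\mu(y_r-a)\mu(y_r-a')}\,.$$
Let $b'$ be a copy of $b$, independent of $b$ given $Y$. Apply Jensen's inequality
in the form $\log\sum f\ge\En(\xi)+\mathbb E\log f(\xi)$, with $\xi=(b,b',Y)$. The
logarithm of the last sum is then at least
$$\En(b,b',Y)-R\En(z)=\En(b)+\En(b\,|\,Y)-R\iota\ge\Lambda-\eps\,.\qedhere$$
\end{proof}

\section{On sets of rational numbers}\label{s:Q}

We need three theorems from algebraic geometry in characteristic zero. Here
$\KK_V$ is the canonical divisor of $V$.

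\smallskip
(A) (Abramovich \cite{A}.) Let $X\to B$ be a smooth projective family of
positive--dimensional varieties of general type over $\overline\Q$, with $B$
irreducible. Then some fibred power $X^n_B$ has a dominant rational map to a
positive--dimensional variety of general type.

(B) (Iitaka \cite{I}.) A closed irreducible subvariety of an algebraic torus whose
stabilizer is finite is of log general type.

(C) (Hacon, McKernan and Xu \cite[Theorem 1.3]{HMX}.) Let $V$ be smooth and
projective of dimension $d$, let $\Delta$ be a reduced simple normal crossing (snc)
divisor, and let $\KK_V+\Delta$ be big. Then $|m(\KK_V+\Delta)|$ defines a
birational map for some $m=m(d)$.

\smallskip
If $L$ is a big base point free divisor on a smooth projective $d$--fold, then
$\KK+tL$ has a section for some $t\in[d+1]$, by Kawamata--Viehweg vanishing.
Resolving the linear system in (C) and pushing forward, we see that
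$\KK_V+(d+2)m(\KK_V+\Delta)$ is big. Hence there is an integer $W=W(k)\ge1$ such
that for all pairs in (C) with $d\le k$
\begin{equation}\label{f:big}
 \KK_V+(1-2^{1-W})\Delta\quad\mbox{is big.}
\end{equation}

The next lemma is the uniformity argument of Caporaso, Harris and Mazur
\cite{CHM} and of Abramovich and Voloch \cite{AV}.

\begin{lemma}\label{l:BL}
Assume the Bombieri--Lang conjecture, and let $\LL$ be an ultrapower of $\Q$. If
$Z$ is a geometrically irreducible positive--dimensional variety of general type
over $\LL$, then $Z(\LL)$ is not Zariski dense.
\end{lemma}
\begin{proof}
We may assume that $Z$ is smooth and projective. It comes from the generic fibre of
a family $X\to B$ over $\Q$ with $\Q(B)\subset\LL$. The base $B$ is geometrically
irreducible, since $\Q$ is algebraically closed in $\LL$. Shrink $B$ and apply (A).
The resulting map is defined over a number field. So, by the conjecture,
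$X_B^n(\Q)$ lies in a proper closed subset defined over $\Q$. By \L o\'s's theorem
$X_B^n(\LL)$ lies in the same subset, which does not contain the generic fibre.
Thus $Z(\LL)^n$ is not dense in $Z^n$.
\end{proof}

A solution of $c_1g_1+\dots+c_kg_k=1$ is {\it non--degenerate} if no non--empty
subsum on the left vanishes.

\begin{proposition}\label{p:unit}
Assume the Bombieri--Lang conjecture. For every $k$ there is $\eta=\eta(k)>0$ such
that the following holds for any $C$ and all $N\ge N_0(k,C)$. Let
$c_1,\dots,c_k\in\Q^*$, and let $\mu$ be a probability measure on the group
$(\Q^*)^k$, supported on at most $N^C$ points. Then $c_1g_1+\dots+c_kg_k=1$ has
fewer than $N$ non--degenerate solutions $g$ with $\varphi_\mu(g)\ge N^{-\eta}$.
\end{proposition}
\begin{proof}
Put $\theta=1/(2k+2)$ and $\eta=\theta/(2W)$, with $W$ from \eqref{f:big}. Suppose
that for some $C$ there are counterexamples with $N\to\infty$. Let $\mathcal F$ be
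their sets of solutions, and write $\varphi=\varphi_\mu$. Pass to an ultraproduct,
with field $\LL$. All limits are along the ultrafilter. Closed sets are Zariski
closed sets of $\LL$--points, so an irreducible closed set defines a geometrically
irreducible variety with dense $\LL$--points. By \L o\'s's theorem, a bound valid
for all members of an algebraic family over $\LL$ holds uniformly for almost all
$N$.

\smallskip
{\it Step 1: general position.} Choose an irreducible closed
$Y\subseteq(\LL^*)^k$ of least dimension $d$ such that
$\lim\log_N|\mathcal F\cap Y|\ge(d+1)/(k+1)$. The whole torus satisfies this
inequality, and $d\ge1$. Let $\nu$ be the uniform measure on $\mathcal F\cap Y$.
By minimality,
\begin{equation}\label{f:gp}
 \nu(Y')\le N^{-2\theta}\quad\mbox{for every proper closed }Y'\subset Y\,.
\end{equation}
In particular $Y$ lies in the hyperplane $\sum c_ig_i=1$. It is not a coset of a
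subtorus. Otherwise linear independence of characters would make all its points
degenerate.

\smallskip
{\it Step 2: multiplicative relations.} Fix an even $n\ge4CW/\theta$. Let
$g_\omega$, $\omega\in[n]^i$, be independent with law $\nu$. For an axis--parallel
line $\ell=(\omega_1,\dots,\omega_n)$ in $[n]^i$ put
$g_\ell=\prod_t g_{\omega_t}^{(-1)^t}$. Let $\nu_i$ be the law of the array
$(g_\omega)$ weighted by $\prod_\ell\varphi(g_\ell)$, and let $\Pi_i$ be its mass.
Thus $\Pi_0=1$. The function $\psi(h)=\prod_{\omega\in[n]^i}\varphi(h_\omega)$ is
the Fourier transform of a probability measure $\sigma$. Cutting $[n]^{i+1}$ into
$n$ layers and using H\"older's inequality, we get
$$\Pi_{i+1}=\int|\widehat{\nu_i}|^n\,d\sigma\ge\Big(\int\psi\,d\nu_i\Big)^n
 \ge\big(\Pi_iN^{-\eta n^i}\big)^n\,.$$
So $\Pi_W\ge N^{-\eta W|\Omega|}$, where $\Omega=[n]^W$. There are $W|\Omega|/n$
lines in $\Omega$, and $\varphi\le1$ is supported on at most $N^{2C}$ points. Hence
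there are constants $\gamma_\ell$ such that the closed set
$$Z_*=\{(g_\omega)\in Y^\Omega:\ g_\ell=\gamma_\ell\mbox{ for all }\ell\}$$
has probability at least $N^{-\theta|\Omega|}$.

Now divide the torus by the identity component of the stabilizer of $Y$, and
replace $Y,\nu,\gamma_\ell$ by their images. The last bound and \eqref{f:gp} are
preserved. The new $Y$ has positive dimension and finite stabilizer.

\smallskip
{\it Step 3: dominant projections.} For non--empty $I\subseteq\Omega$ call a subset
of $Y^I$ {\it large} if its probability $\Pr$ satisfies
$\lim\log_N\Pr\ge-\theta|I|$. Take a minimal non--empty $I$ such that some slice of
$Z_*$, obtained by fixing the entries outside $I$, is large. Let $Z$ be a minimal
large closed subset of this slice. Then $Z$ is irreducible, and its non--empty open
subsets are large.

Order $I$ in any way, and let $Z_i$ be the closure of the projection of $Z$ to the
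first $i$ factors. Call $i$ good if $Z_i=Z_{i-1}\times Y$, and bad otherwise. If
$J$ is the set of good factors, then $Z\to Y^J$ is dominant. For bad $i$, the
fibres of $Z_i\to Z_{i-1}$ are proper closed subsets of $Y$, except over a proper
closed subset of $Z_{i-1}$. Remove the preimages of these exceptional sets from
$Z$. The remaining open set is large. On the other hand, if $\beta_i$ of the first
$i$ indices are bad, then its probability is at most
$N^{-2\theta\beta_i}N^{-\theta(|I|-i)}$, by \eqref{f:gp} and the minimality of $I$.
Hence $\beta_i\le i/2$ for all $i$. In particular each projection
$\pi_\omega:Z\to Y$, $\omega\in I$, is dominant.

Given non--negative weights on $I$, order $I$ by decreasing weight. By partial
summation $J$ carries at least half of the total weight. By linear programming
duality there is therefore a random $J\subseteq I$, with rational probabilities,
such that $Z\to Y^J$ is always dominant and each $\omega\in I$ belongs to $J$ with
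probability at least $1/2$.

\smallskip
{\it Step 4: $Z$ is of general type.} Let $\bar Y$ be a resolution of the closure
of $Y$ in a product of projective lines, such that the preimage $\Delta_Y$ of the
boundary of the torus is an snc divisor. Let $\bar Z$ be a smooth projective model
of $Z$ on which all $\pi_\omega:\bar Z\to\bar Y$ are morphisms and
$\Delta=\bigcup_\omega\pi_\omega^{-1}(\Delta_Y)$ is an snc divisor. Both divisors
are taken reduced. By (B), $\KK_{\bar Y}+\Delta_Y$ is big.

Suppose that $Z\to Y^J$ is dominant. Pull back logarithmic top forms from the
factors in $J$, and wedge them with $df/f$ for suitable coordinate functions $f$ on
$Z$. As the coordinates generate the function field and are units off $\Delta$,
this gives a non--zero map of line bundles. So
$\KK_{\bar Z}+\Delta-\sum_{\omega\in J}\pi_\omega^*(\KK_{\bar Y}+\Delta_Y)$ is
linearly equivalent to an effective divisor. Averaging over $J$, we see that
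$$\KK_{\bar Z}+\Delta-\frac12\sum_{\omega\in I}\pi_\omega^*(\KK_{\bar Y}+\Delta_Y)$$
is $\Q$--linearly equivalent to an effective divisor.

Take a component of $\Delta$, and let $o_\omega$ be the vector of orders of the
coordinates of $g_\omega$ along it. Here $o_\omega=0$ for $\omega\notin I$. The
component lies in $\pi_\omega^{-1}(\Delta_Y)$ exactly when $o_\omega\ne0$. The
array $(o_\omega)$ is non--zero, and its alternating sum along each line vanishes,
because $g_\ell$ is constant on $Z$. By induction on $W$, such an array has at
least $2^W$ non--zero entries. Hence
$\Delta\le2^{-W}\sum_\omega\pi_\omega^*\Delta_Y$. It follows that, up to
$\Q$--linear equivalence,
$$\KK_{\bar Z}\ge\frac12\sum_{\omega\in I}
 \pi_\omega^*\big(\KK_{\bar Y}+(1-2^{1-W})\Delta_Y\big)\,.$$
By \eqref{f:big} the divisor in brackets is ample plus effective. The $\pi_\omega$
are dominant, and $\bar Z\to\bar Y^I$ is birational onto its image. So
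$\KK_{\bar Z}$ is big. Since $\dim Z\ge1$ and $Z(\LL)$ is dense, this contradicts
Lemma \ref{l:BL}.
\end{proof}

To pass from walks in a graph to solutions of a linear equation we follow an idea
of Roche-Newton and Zhelezov \cite{RNZ}. The example in part $1)$ combines the
construction of Balog and Wooley \cite{BW} with that of \cite{RNW}.

\begin{proof}[Proof of Theorem \ref{t:3}]
$1)$ Let $U$ be the set of odd primes up to $n$, and let $V$ be the set of primes
in $(n,n^3]$. Put $B=\{2^ju:\ j\in[n],\ u\in U\}$ and $A=BV$. Then
$|A|\gg n^5/\log^2n$. The set $A$ is covered by $n$ dilates of $[n^4]$, so
$\Sid^+_K(A)\ll K^{1/2}n^3$.

Let $S\subseteq A$ be multiplicatively $K$--Sidon, and put
$S_v=\{b\in B:\ bv\in S\}$. Then $\sum_v|S_v|(|S_v|-1)\le K|B/B|\le2Kn^3$. By the
Cauchy--Schwarz inequality $|S|^2\le n^3(|S|+2Kn^3)$. So $|S|\ll K^{1/2}n^3$ as
well.

\smallskip
$2)$ We may assume that $A$ consists of positive numbers. Put $\eps=1/K$, $k=4K$
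and $R=\lceil2k/\eta(k)\rceil$. Suppose that $\Sid_1^\times(A)\le N^{3/5-\eps}$.
We use the standard deletion bound
$\Sid^\times_1(A')\gg(|A'|^4/\E^\times(A'))^{1/3}$, see \cite{AE}, \cite{RNW}. It
shows that $\E^\times(A')\gg N^{11/5+3\eps}$ for every $A'\subseteq A$ with
$|A'|\ge N/2$.

For such a set Theorem \ref{t:4} gives a measure $\mu_1$, supported on $N^{O(1)}$
points, with
$$\Sigma:=\sum_{a\in A'}d(a)\gg N^{6/5+5\eps/2}\,,\qquad\mbox{where}\quad
 d(a)=\sum_{a'\in A'}\varphi_{\mu_1}(a/a')^R\in[1,N]\,.$$
By dyadic pigeonholing, $d(a)\gtrsim\Sigma/|A_1|$ on some non--empty
$A_1\subseteq A'$. The function $\varphi_{\mu_1}^R$ is positive definite. So the
Cauchy--Schwarz inequality gives, for every $B\subseteq A_1$,
\begin{equation}\label{f:her}
 \sum_{b,b'\in B}\varphi_{\mu_1}(b/b')^R\ge\frac1\Sigma\Big(\sum_{b\in B}d(b)\Big)^2
 \ge N^{6/5+2\eps}\,\frac{|B|^2}{|A_1|^2}\,.
\end{equation}
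Start with $A'=A$, remove $A_1$, and repeat until half of $A$ is removed. After
pigeonholing the sizes we have disjoint sets $A_1,\dots,A_h$ with
$T\le|A_i|<2T$ and $N\lesssim hT\le N$. Each $A_i$ satisfies \eqref{f:her} with its
own measure $\mu_i$. We claim that for all $i,j$ and $x\ne0$
\begin{equation}\label{f:claim}
 |A_i\cap(A_j-x)|\le T^2N^{-6/5-\eps}\,.
\end{equation}

Suppose that $B=A_i\cap(A_j-x)$ is larger. Define two graphs on $B$, with loops.
Join $b,b'$ in the first if $\varphi_{\mu_i}(b/b')\ge N^{-2/R}$, and in the second
if $\varphi_{\mu_j}((b+x)/(b'+x))\ge N^{-2/R}$. Non--adjacent pairs contribute at
most $1$ in total to \eqref{f:her}. So both graphs have average degree at least
$N^\eps/9$ on any subset containing at least half of $B$.

Delete, one at a time, vertices whose current degree in one of the graphs is below
$N^\eps/20$. If all vertices were deleted, half of them would be deleted because of
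the same graph. They would span average degree below $N^\eps/10$, which is
impossible. So a non--empty set remains on which both minimum degrees are at least
$N^\eps/20$.

Fix $b_0$ in this set, and consider walks $b_0,\dots,b_k$ in it which use the first
graph at odd steps and the second at even steps. Put $\gamma_l=b_{l-1}/b_l$ for odd
$l$ and $\gamma_l=(b_{l-1}+x)/(b_l+x)$ for even $l$. With
$g_l=\gamma_1\cdots\gamma_l$, telescoping gives
\begin{equation}\label{f:walk}
 b_0=-xg_1+xg_2-\dots-xg_{k-1}+(b_k+x)g_k\,.
\end{equation}
At each step different choices of $b_l$ give different $g_l$. By avoiding at most
$2^k$ choices per step, we ensure that no non--empty subsum of
$-b_0,-xg_1,xg_2,\dots,-xg_{k-1}$ vanishes. Passing to complementary subsums, we
see that \eqref{f:walk} is then non--degenerate. There are at least
$(N^\eps/30)^k\ge N^2$ such walks, so at least $N$ of them have the same $b_k$.

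Let $\mu$ be the image of $\mu_i\otimes\mu_j\otimes\dots\otimes\mu_i\otimes\mu_j$
under the automorphism $(\gamma_l)\mapsto(g_l)$ of $(\Q^*)^k$. Each of our walks
has $\varphi_\mu(g)\ge N^{-2k/R}\ge N^{-\eta}$. This contradicts Proposition
\ref{p:unit} and proves \eqref{f:claim}.

The set $A_*=\bigcup A_i$ therefore satisfies $|A_*|\gtrsim N$ and
$r_{A_*-A_*}(x)\le h^2T^2N^{-6/5-\eps}\le N^{4/5-1/K}$ for $x\ne0$. Lemma
\ref{l:del} with $\rho=N^{-2/5}$ gives
$\Sid_K^+(A_*)\ge\rho|A_*|-O(N^{2/5})\gtrsim N^{3/5}$, as required.
\end{proof}

\end{document}
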